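\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{de}[thm]{Definition}

\newcommand{\B}{\mathrm{B}}
\newcommand{\NS}{\mathrm{NS}}

\title[A short proof of the Wiener--Pitt phenomenon]{A short proof of the Wiener--Pitt phenomenon in Fourier--Stieltjes algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ohrysko and Wasilewski showed that the Fourier--Stieltjes algebra of a discrete group with an infinite Abelian subgroup contains a function which vanishes at infinity and has a non-natural spectrum. They deduced this from the corresponding theorem for measures. We give a direct proof which includes the Abelian case. It uses no measure theory, singularity criterion, functional calculus or idempotent theorem; their place is taken by the limit $(1+i\pi/N)^{N}\to-1$. We also give short proofs of the same authors' results on the Zafran ideal and on the spectra of free Riesz products.
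\end{abstract}

\maketitle

\section{Introduction}

This note concerns functions in the Fourier--Stieltjes algebra $\B(G)$ of a discrete group whose spectrum cannot be read off from their values. We begin by recalling how such functions have been obtained so far, so that it is clear which steps are being removed.

\subsection{Overview of earlier work}
The spectrum of a measure can be larger than the closure of the range of its Fourier--Stieltjes transform. This is the \textbf{Wiener--Pitt phenomenon}, found by N.~Wiener and H.~R.~Pitt \cite{wp} and established for all non-discrete locally compact Abelian groups by J.~H.~Williamson \cite{wil}. P.~Ohrysko and M.~Wasilewski \cite[Theorem 2.3]{ow} proved that it occurs in $\B(G)$, for a function vanishing at infinity, whenever the discrete group $G$ has an infinite Abelian subgroup $H$. They quote the result for $H$ and check that it survives extension by zero. The difficulty therefore lies in the Abelian theorem.

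The standard short proof of the phenomenon is due to C.~C.~Graham \cite{graham}; see also the recent account in \cite[Section 1]{osw}. If a Riesz product with constant coefficients had a natural spectrum, the functional calculus would turn one of its level sets into an idempotent with infinite lacunary support, and a further theorem excludes this. That argument does not apply to transforms vanishing at infinity, whose non-zero level sets are finite.

For such transforms one takes a Riesz product with slowly decreasing coefficients and proceeds in two stages. The first is a singularity theorem for its convolution powers, due to A.~Zygmund \cite{zyg} and, in more general forms, to G.~Brown and W.~Moran \cite{bm} and J.~Peyri\`ere \cite{pey}. The second passes from singularity to the spectrum, through the work of M.~Zafran \cite{zaf} or the theory of independent powers (see \cite{brown} and \cite[Chapters 6--7]{grmc}). A recent implementation of this scheme, based on a second-moment criterion for singularity, is given in \cite{o}.

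We keep the Riesz product $R$ and replace both stages by one computation. For each $n$ we write down elements $T_{N}$ of the group algebra such that
\[
\limsup_{N\to\infty}\|T_{N}\|\leq1
\quad\text{and}\quad
\langle (R-\delta_{e})^{n},T_{N}\rangle=\Big(1+\frac{i\pi}{N}\Big)^{N}-1 .
\]
It follows that $R-\delta_{e}$, whose values lie in $[0,\frac12]$, has spectral radius at least $1$.

The ingredients are classical. The construction of Riesz products over dissociate sets is that of E.~Hewitt and H.~S.~Zuckerman \cite{hz}. The $T_{N}$ are Riesz products with imaginary coefficients, a device used by R.~Salem and A.~Zygmund \cite{sz} for the central limit theorem for lacunary series. It is also well known that singularity of all powers gives a lower bound for the spectral radius (compare \cite{zaf} and \cite{or}). The contribution of this note is to obtain that bound directly, by pairing the two products.

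We use the following terminology from \cite{zaf} and \cite{ow}.
\begin{de}
The spectrum of $u\in\B(G)$ is called \textbf{natural} when it equals $\overline{u(G)}$. We write $\NS(G)$ for the set of functions with this property.
\end{de}

\subsection{Contents}
Section \ref{sec:wp} contains the whole proof of the main result, Theorem \ref{main}, followed by a corollary on non-separability of the Gelfand space. The remaining sections are supplements. Section \ref{sec:zafran} gives an independent short proof of the Zafran-type theorem \cite[Theorem 4.5]{ow}, and Section \ref{sec:free} applies the main computation to free Riesz products. No result of \cite{ow} is used in any proof.

\subsection{Definitions and notation}
Throughout, $G$ is an infinite discrete group with identity $e$, and $\delta_{x}$ is the indicator function of $\{x\}$. Elements of $G$ are regarded as unitaries in $\mathbb{C}[G]\subset C^{\ast}(G)$. From \cite{ey} we need only the basic description of $\B(G)$. It is the linear span of the positive definite functions, it is the dual of $C^{\ast}(G)$ under the pairing
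\[
\Big\langle u,\sum_{x}c_{x}x\Big\rangle=\sum_{x}c_{x}u(x),
\]
and it is a commutative unital Banach algebra under pointwise operations. A positive definite function $u$ has norm $u(e)$. We put $\B_{0}(G)=\B(G)\cap c_{0}(G)$; this is a closed ideal because $\|u\|_{\infty}\leq\|u\|$.

The Gelfand space of a commutative Banach algebra $A$, that is, its space of non-zero multiplicative linear functionals, is denoted by $\triangle(A)$. Points of $G$ are identified with point evaluations. The spectrum and the spectral radius of $u\in\B(G)$ satisfy
\[
\sigma(u)=\{\varphi(u):\varphi\in\triangle(\B(G))\},
\qquad
r(u)=\max_{z\in\sigma(u)}|z|=\lim_{n\to\infty}\|u^{n}\|^{1/n}.
\]
Given a sequence $(x_{k})$ in $G\setminus\{e\}$, we write
\[
D_{k}=\{e,x_{k},x_{k}^{-1}\},\qquad W_{0}=\{e\},\qquad W_{N}=D_{1}D_{2}\cdots D_{N}.
\]
The sequence is \textbf{dissociate} if, for every $N$, each element of $W_{N}$ has only one expression $y_{1}\cdots y_{N}$ with $y_{k}\in D_{k}$. The $x_{k}$ are allowed to have order two, in which case $D_{k}$ has two elements.

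\section{The Wiener--Pitt phenomenon}\label{sec:wp}

We first construct the Riesz product, including the standard details to keep the proof self-contained, and then compute the norms of the relevant powers.

\subsection{A Riesz product}
\begin{lem}\label{diss}
Every infinite Abelian group $H$ contains a dissociate sequence.
\end{lem}
\begin{proof}
Suppose that $x_{1},\dots,x_{N-1}$ have been chosen. The set $F=W_{N-1}^{-1}W_{N-1}$ is finite, symmetric and contains $e$. There is $x\in H\setminus F$ with $x^{2}\notin F\setminus\{e\}$, since otherwise the homomorphism $x\mapsto x^{2}$ of $H$ would have finite kernel and finite image. Put $x_{N}=x$. If $wy=w'y'$ with $w,w'\in W_{N-1}$ and $y,y'\in D_{N}$, then
\[
w^{-1}w'=y(y')^{-1}\in F\cap\{e,x^{\pm1},x^{\pm2}\}=\{e\}.
\]
Thus $w=w'$ and $y=y'$, which completes the inductive step.
\end{proof}

From now on $a_{k}=1/(2+\log k)$. This sequence decreases from $\frac12$ to $0$, and $Na_{N}^{p}\to\infty$ for every fixed $p$.

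\begin{lem}\label{riesz}
Let $(x_{k})$ be a dissociate sequence of commuting elements of $G$. Define
\begin{equation}\label{defR}
R(y_{1}\cdots y_{N})=\prod_{k:\,y_{k}\neq e}a_{k}\qquad(N\geq1,\ y_{k}\in D_{k}),
\end{equation}
and let $R=0$ elsewhere on $G$. Then $R$ is positive definite and vanishes at infinity.
\end{lem}
\begin{proof}
In $C^{\ast}(G)$ consider
\[
P_{N}=\prod_{k=1}^{N}\Big(1+a_{k}\sum_{y\in D_{k}\setminus\{e\}}y\Big).
\]
Each inner sum is self-adjoint of norm at most $2$, and $a_{k}\leq\frac12$. The factors are therefore positive, and they commute, so $P_{N}\geq0$. The coefficient function of $P_{N}$ is $R_{N}=R\,\mathbf{1}_{W_{N}}$. It is positive definite, because $(R_{N}(xy^{-1}))_{x,y\in G}$ is the matrix of $P_{N}$ in the left regular representation. Hence so is the pointwise limit $R$. Finally, $0\leq R\leq a_{N+1}$ outside the finite set $W_{N}$.
\end{proof}

\subsection{The main theorem}
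The following is \cite[Theorem 2.3]{ow}, with explicit constants.

\begin{thm}\label{main}
Suppose that the discrete group $G$ has an infinite Abelian subgroup. Then there is $f\in\B_{0}(G)$ such that
\[
0\leq f\leq\tfrac12\qquad\text{and}\qquad\|f^{n}\|=2\ \text{ for all }n\geq1 .
\]
The spectrum of $f$ is not natural, and $G$ is not dense in $\triangle(\B_{0}(G))$.
\end{thm}
\begin{proof}
Take $(x_{k})$ and $R$ from the two lemmas and put $f=R-\delta_{e}\in\B_{0}(G)$. Then $0\leq f\leq\frac12$. Since $R(e)=1$, we have $f^{n}=R^{n}-\delta_{e}$, and so $\|f^{n}\|\leq2$.

Fix $n\geq1$. For $N\geq1$ let
\[
T_{N}=\prod_{k=1}^{N}(1+it_{k}h_{k}),
\qquad\text{where}\quad
h_{k}=\frac{x_{k}+x_{k}^{-1}}{2},\quad t_{k}=\frac{\pi}{Na_{k}^{n}} .
\]
As $h_{k}$ is a self-adjoint contraction, $\|1+it_{k}h_{k}\|^{2}=\|1+t_{k}^{2}h_{k}^{2}\|\leq\exp(t_{k}^{2})$. Hence
\begin{equation}\label{normT}
\|T_{N}\|\leq\exp\Big(\frac{\pi^{2}}{2Na_{N}^{2n}}\Big)\longrightarrow1\qquad(N\to\infty).
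\end{equation}
Both $u=R^{n}$ and $u=\delta_{e}$ satisfy $u(e)=1$ and
\begin{equation}\label{mult}
u(y_{1}\cdots y_{N})=u(y_{1})\cdots u(y_{N})\qquad(y_{k}\in D_{k}),
\end{equation}
the first by \eqref{defR} and the second because $(x_{k})$ is dissociate. Expanding the product gives $\langle u,T_{N}\rangle=\prod_{k=1}^{N}(1+it_{k}\langle u,h_{k}\rangle)$ for these two functions. Since $\langle R^{n},h_{k}\rangle=a_{k}^{n}$ and $\langle\delta_{e},h_{k}\rangle=0$, we obtain
\begin{equation}\label{pair}
\langle f^{n},T_{N}\rangle=\Big(1+\frac{i\pi}{N}\Big)^{N}-1\longrightarrow-2\qquad(N\to\infty).
\end{equation}
By \eqref{normT} and \eqref{pair}, $\|f^{n}\|=2$.

Thus $r(f)=1$, so $|\varphi(f)|=1$ for some $\varphi\in\triangle(\B(G))$. The point $\varphi(f)$ lies in $\sigma(f)$ but not in $\overline{f(G)}\subset[0,\frac12]$. The open set $\{\psi\in\triangle(\B_{0}(G)):|\psi(f)|>\frac12\}$ contains the restriction of $\varphi$ and no point of $G$.
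\end{proof}

\subsection{Non-separability}
Let $A$ be $\B_{0}(G)$ or $\B(G)$. If $\varphi\in\triangle(A)$ and $\varphi(\delta_{x})\neq0$, the identity $u\delta_{x}=u(x)\delta_{x}$ shows that $\varphi$ is evaluation at $x$. Therefore
\begin{equation}\label{kill}
\text{every }\varphi\in\triangle(A)\setminus G\text{ vanishes on all finitely supported functions.}
\end{equation}
Using almost disjoint sets, as P.~Ohrysko, M.~Wojciechowski and C.~C.~Graham do in \cite{owg}, we now recover \cite[Theorem 2.4]{ow}.

\begin{cor}
If $G$ has an infinite Abelian subgroup, then each of $\triangle(\B_{0}(G))$ and $\triangle(\B(G))$ contains continuum many pairwise disjoint non-empty open sets. In particular, neither space is separable.
\end{cor}
\begin{proof}
For infinite $I\subset\mathbb{N}$ the subsequence $(x_{k})_{k\in I}$ is dissociate. Let $f_{I}$ be the function built from it in Theorem \ref{main}. Then $U_{I}=\{\varphi\in\triangle(A):|\varphi(f_{I})|>\frac12\}$ is open, non-empty and disjoint from $G$. If $I\cap J$ is finite, uniqueness of the expressions $y_{1}\cdots y_{N}$ shows that $f_{I}f_{J}$ is finitely supported, so $U_{I}\cap U_{J}=\emptyset$ by \eqref{kill}. To get continuum many infinite sets with pairwise finite intersections, identify $\mathbb{N}$ with $\mathbb{Q}$ and choose, for each real number, a sequence of distinct rationals converging to it.
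\end{proof}

\section{On the Zafran ideal}\label{sec:zafran}

We turn to the functions in $\B_{0}(G)$ whose spectrum is natural. They were described by Zafran \cite{zaf} for Abelian groups and in \cite[Theorem 4.5]{ow} for all discrete groups. The latter proof passes through perfect subsets of spectra, stability under addition and an approximation argument. Its first step is to take the idempotent attached to an isolated point of the spectrum, and we show that this step alone is enough.

\begin{lem}\label{isol}
Let $u\in\B(G)$, and let $z$ be an isolated point of $\sigma(u)$ such that $u^{-1}(\{z\})$ is finite. If $\varphi\in\triangle(\B(G))$ and $\varphi(u)=z$, then $\varphi\in G$.
\end{lem}
\begin{proof}
Let $\Phi$ equal $1$ near $z$ and $0$ near $\sigma(u)\setminus\{z\}$. The holomorphic functional calculus gives $p\in\B(G)$ with $\psi(p)=\Phi(\psi(u))$ for all $\psi\in\triangle(\B(G))$. Taking $\psi\in G$ shows that $p$ is the indicator function of the finite set $u^{-1}(\{z\})$. Since $\varphi(p)=1$, the assertion follows from \eqref{kill}.
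\end{proof}

\begin{thm}\label{zafran}
Let $Z=\B_{0}(G)\cap\NS(G)$. Then:
\begin{enumerate}[{\normalfont (i)}]
\item every $\varphi\in\triangle(\B(G))\setminus G$ vanishes on $Z$;
\item $Z$ is a closed ideal of $\B(G)$;
\item $\triangle(Z)=G$.
\end{enumerate}
\end{thm}
\begin{proof}
If $u\in Z$, every non-zero point of $\sigma(u)=u(G)\cup\{0\}$ is isolated and has a finite preimage, because $u\in c_{0}(G)$. So (i) follows from Lemma \ref{isol}.

Conversely, if $u\in\B_{0}(G)$ is annihilated by every $\varphi\notin G$, then $\sigma(u)\subset u(G)\cup\{0\}=\overline{u(G)}$, so $u\in Z$. Hence
\[
Z=\B_{0}(G)\cap\bigcap_{\varphi\in\triangle(\B(G))\setminus G}\ker\varphi ,
\]
which proves (ii).

By this formula and \eqref{kill}, $Z$ contains every $\delta_{x}$, so the points of $G$ give distinct elements of $\triangle(Z)$. Given $\psi\in\triangle(Z)$, choose $v\in Z$ with $\psi(v)=1$. Then $\varphi(u)=\psi(uv)$ defines an element of $\triangle(\B(G))$ extending $\psi$. As $\varphi(v)=1$, part (i) gives $\varphi\in G$.
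\end{proof}

\section{Free groups}\label{sec:free}

Commutativity was used to construct $R$, but not in \eqref{normT} or \eqref{pair}. After a change of weights, the same computation applies to other functions satisfying \eqref{mult}.

\begin{prop}\label{crit}
Let $(x_{k})$ be a dissociate sequence in $G$, not necessarily commuting. Let $u$ be a positive definite function with $u(e)=1$ which satisfies \eqref{mult} for every $N$. If
\[
\sup_{x\neq e}|u(x)|<1
\qquad\text{and}\qquad
\sum_{k}|u(x_{k})|^{2n}=\infty\ \text{ for all }n\geq1,
\]
then $u\notin\NS(G)$.
\end{prop}
\begin{proof}
Put $f=u-\delta_{e}$, fix $n\geq 1$, and write $c_{k}=u(x_{k})^{n}$ and $S_{N}=\sum_{k\leq N}|c_{k}|^{2}$. The element $h_{k}=\frac12(\overline{c_{k}}x_{k}+c_{k}x_{k}^{-1})$ is self-adjoint, with $\|h_{k}\|\leq|c_{k}|$ and $\langle u^{n},h_{k}\rangle=|c_{k}|^{2}$. For large $N$ let $T_{N}=\prod_{k=1}^{N}(1+i\pi h_{k}/S_{N})$, with the factors in increasing order of $k$. As in Theorem \ref{main},
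\[
\|T_{N}\|\leq\exp\Big(\frac{\pi^{2}}{2S_{N}}\Big)\longrightarrow1,
\qquad
\langle f^{n},T_{N}\rangle=\prod_{k=1}^{N}\Big(1+\frac{i\pi|c_{k}|^{2}}{S_{N}}\Big)-1\longrightarrow-2 .
\]
The second limit holds because the numbers $|c_{k}|^{2}/S_{N}$ have sum $1$ and are at most $1/S_{N}$, so the product equals $\exp(i\pi+O(1/S_{N}))$. Hence $\|f^{n}\|=2$ for all $n$, and $|\varphi(f)|=1$ for some $\varphi\in\triangle(\B(G))$.

Since $\|f\|_{\infty}<1$, we have $\varphi\notin G$, and \eqref{kill} gives $|\varphi(u)|=1$. The only point of modulus one in $\overline{u(G)}$ is $1$, which is isolated and has preimage $\{e\}$. If $\sigma(u)$ were equal to $\overline{u(G)}$, Lemma \ref{isol} would give $\varphi\in G$, a contradiction.
\end{proof}

Let $x_{1},x_{2},\dots$ be the free generators of $\mathbb{F}_{\infty}$, and let $|\alpha_{k}|\leq\frac12$. Let $v_{k}$ be the function $\delta_{e}+\alpha_{k}\delta_{x_{k}}+\overline{\alpha_{k}}\delta_{x_{k}^{-1}}$ on the cyclic group generated by $x_{k}$. The \textbf{free Riesz product} with coefficients $(\alpha_{k})$ is given by $u(e)=1$ and
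\[
u(x_{k_{1}}^{m_{1}}\cdots x_{k_{l}}^{m_{l}})=v_{k_{1}}(x_{k_{1}}^{m_{1}})\cdots v_{k_{l}}(x_{k_{l}}^{m_{l}})
\qquad(k_{j}\neq k_{j+1},\ m_{j}\neq0).
\]
M.~Bo\.zejko \cite{boz} proved that this function is positive definite. It satisfies \eqref{mult} by definition, and $|u|\leq\frac12$ away from $e$. Proposition \ref{crit} therefore yields the following.

\begin{cor}
If $\sum_{k}|\alpha_{k}|^{2n}=\infty$ for all $n\geq1$, then the spectrum of the free Riesz product with coefficients $(\alpha_{k})$ is not natural.
\end{cor}

This covers both cases treated in \cite[Section 6]{ow}. There the case $\alpha_{k}\to0$ relies on Bo\.zejko's singularity theorem, and the case $\alpha_{k}=\frac12$ on Host's idempotent theorem and an analysis of the coset ring.

\section{Concluding remarks}
\begin{enumerate}
\item For Abelian $G$, the function $R$ is the transform of a probability measure $\mu$ on the dual group, and $\delta_{e}$ is the transform of the Haar measure $m$. The equality $\|f^{n}\|=2$ then says that $\mu^{\ast n}\perp m$. So the relevant case of Zygmund's theorem is proved by \eqref{normT} and \eqref{pair}, rather than assumed.
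\item Ohrysko and Wasilewski ask whether the Wiener--Pitt phenomenon occurs for infinite groups with no infinite Abelian subgroup. We do not settle this. Proposition \ref{crit} is valid for such groups, but we do not know how to produce a positive definite function satisfying its hypotheses on an arbitrary one.
\end{enumerate}

\end{document}
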